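**Lawrence–Krammer representations of mapping class groups in genus one**

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the mapping class group of a torus with $n\ge4$ marked points is linear. We do not settle this problem, but we obtain a partial result for every $n$: the group has a finite-dimensional complex representation which is faithful on the stabilizer of every non-separating curve. More generally, for each $L$ there is a representation whose kernel contains no non-trivial mapping class of width at most $L$. For $n=4$, the first open case, there is a representation whose non-trivial kernel elements are all pseudo-Anosov. The construction uses an elliptic function to extend the Lawrence–Krammer local system, with both parameters generic, to a finite cover of the configuration space.

## 1. Introduction

Let $T=\mathbb R^2/\mathbb Z^2$ and let $P\subset T$ be a set of $n\geq1$ marked points. We denote by $\mathrm{MCG}(T,P)$ the mapping class group of this marked surface.

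Whether mapping class groups are linear is a long-standing question. Bigelow [Big01] and Krammer [Kra02] proved that braid groups are linear, using a representation due to Lawrence [Law90]. This settles the case of genus zero and that of the closed surface of genus two [Kor00, BB01]. In genus one, linearity is known for $n\le3$ [Sor20], through the linearity of the Artin group of type $D_4$ [CW02, Dig03]. It is open for $n\ge 4$.

Cutting $T$ along a non-separating curve gives an annulus, so the stabilizer of such a curve is closely related to a braid group. A necessary condition for linearity is that some representation of the whole group $\mathrm{MCG}(T,P)$ be faithful on these stabilizers. The purpose of this paper is to establish this condition and a stronger version of it.

The difficulty is that the Lawrence–Krammer local system does not extend from the plane to a surface of positive genus. On such a surface, the loop in which one point encircles another is a commutator, so its monodromy is trivial in every local system of rank one (see [AK10, BGG17]). The known extensions use non-commutative coefficients, namely group rings of Heisenberg groups [AK10, BPS21]. Their finite-dimensional specializations occur at roots of unity [DRM22], where the theorems of Bigelow and Krammer do not apply. Kernels of several representations of this kind are studied in [DM24].

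Here we keep commutative coefficients and let the two moving points lie on a triple cover of the torus. In the square of this cover, the diagonal has two disjoint translates by deck transformations. We give the three curves the monodromies $t^2,t^{-1},t^{-1}$, whose product is $1$, and we treat the marked points in a similar way. This imposes no condition on the parameters. Twisting by torsion points in order to obtain local systems of finite rank is an idea familiar from the elliptic Knizhnik–Zamolodchikov equations [Eti94].

In section 2 we recall the facts we need on mapping class groups and twisted homology. In section 3 we define the local system and show that it is invariant under a subgroup of finite index. In section 4 we construct the representation and find the Lawrence–Krammer representation of $B_{n+1}$ inside its restriction to a curve stabilizer. In section 5 we obtain further restrictions on the kernel.

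The main results are the following:

- A finite-dimensional representation of $\mathrm{MCG}(T,P)$ which is faithful on the stabilizer of every non-separating curve (Theorem 4.3).
- For every $L$, a finite-dimensional representation which detects all non-trivial mapping classes of width at most $L$ (Theorem 5.2).
- For $n=4$, a finite-dimensional representation whose non-trivial kernel elements are all pseudo-Anosov (Corollary 5.5).

We stress that we do not prove that these kernels are trivial, so the linearity of $\mathrm{MCG}(T,P)$ remains open. The method is also specific to low genus. In genus at least three, all eigenvalues of Dehn twists are roots of unity in every finite-dimensional representation [Bri10, But19].

**Notations.** All representations are finite-dimensional over $\mathbb C$. We fix algebraically independent numbers $q,t\in\mathbb C^*$. For a surface $S$, we denote by $C_2(S)$ the space of unordered pairs of distinct points of $S$. The symbol $\simeq$ denotes homotopy of maps.

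A curve is an essential simple closed curve avoiding the marked points, and $\tau_c$ is the Dehn twist about $c$. The subgroup of mapping classes fixing $P$ pointwise is $\mathrm{PMCG}(T,P)$. For a mapping class $f$, we write $A_f\in\mathrm{SL}_2(\mathbb Z)$ for its action on $H_1(T;\mathbb Z)$.

If $\rho$ is a representation of a subgroup of finite index, then $\ker(\mathrm{Ind}\,\rho)\subset\ker\rho$. We will use this without further comment.

## 2. Preliminaries

### 2.1. Mapping class groups

We need the following standard facts, for which we refer to [FM12, Chapters 1–3].

- **(M1)** $\mathrm{MCG}(T,P)$ acts transitively on isotopy classes of non-separating curves.
- **(M2)** We have $f\tau_cf^{-1}=\tau_{f(c)}$. Moreover, $\tau_c=\tau_{c'}$ if and only if $c$ and $c'$ are isotopic, or equivalently freely homotopic as unoriented curves in $T\setminus P$.
- **(M3)** An orientation-preserving homeomorphism of the unmarked torus is isotopic to the linear map given by its action on homology.
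- **(M4)** If a boundary component is capped by a disk with one marked point, the kernel of the induced morphism of mapping class groups is generated by the boundary twist. If the disk has two marked points, the morphism is injective.

### 2.2. Twisted homology

Let $X$ be a connected manifold and let $\varphi=(\varphi_1,\varphi_2):X\to(\mathbb C^*)^2$ be continuous. We denote by $\mathcal L_\varphi$ the local system of rank one whose monodromy along a loop $\gamma$ is
$$q^{\deg(\varphi_1\circ\gamma)}\,t^{\deg(\varphi_2\circ\gamma)}.$$

Let $h$ be a homeomorphism of $X$ such that $\varphi\circ h\simeq\varphi$. There is an isomorphism $h^*\mathcal L_\varphi\cong\mathcal L_\varphi$, unique up to scalar. Hence $h$ acts on $H_2(X;\mathcal L_\varphi)$ by an operator defined up to scalar. This action is compatible with composition and depends only on the isotopy class of $h$.

We write $H^{\mathrm{BM}}_*$ for Borel–Moore homology. The next lemma is well known (see [EV86]).

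**Lemma 2.1.** *Let $X$ be the complement, in a compact complex surface, of finitely many smooth complex curves which meet pairwise transversally, with at most three through any point. Let $\mathcal L$ be a local system of rank one on $X$. Assume that:*

- *the monodromy around each curve is different from $1$;*
- *at each triple point, the product of the three monodromies is different from $1$.*

*Then $H_k(X;\mathcal L)\to H_k^{\mathrm{BM}}(X;\mathcal L)$ is an isomorphism for all $k$. The same holds on the quotient of $X$ by a free involution, for any local system which pulls back to $\mathcal L$.*

*Proof:* Blow up the triple points, and let $j$ be the inclusion of $X$ in the resulting compact surface. The complement of $X$ is now a normal crossing divisor, and the monodromy around each component is non-trivial. By the Künneth formula, the stalks of $Rj_*\mathcal L$ along this divisor vanish. Thus $j_!\mathcal L\cong Rj_*\mathcal L$, and $H^*_c(X;\mathcal L)\to H^*(X;\mathcal L)$ is an isomorphism. Poincaré duality gives the first claim. The second follows by taking invariants under the involution. $\square$

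**Lemma 2.2.** *Let $U\subset X$ be a connected open subset such that $H_2(U;\mathcal L_\varphi)\to H_2^{\mathrm{BM}}(U;\mathcal L_\varphi)$ is injective. Let $h$ be a homeomorphism of $X$ with $\varphi\circ h\simeq\varphi$ and $h(U)=U$. If $h$ acts by a scalar on $H_2(X;\mathcal L_\varphi)$, then it acts by a scalar on $H_2(U;\mathcal L_\varphi)$.*

*Proof:* The injective map of the statement is the composite
$$H_2(U;\mathcal L_\varphi)\to H_2(X;\mathcal L_\varphi)\to H^{\mathrm{BM}}_2(X;\mathcal L_\varphi)\to H^{\mathrm{BM}}_2(U;\mathcal L_\varphi),$$
where the last arrow is restriction to an open subset. Hence the first arrow is injective. Choose an isomorphism $h^*\mathcal L_\varphi\cong\mathcal L_\varphi$ on $X$ and restrict it to $U$. The first arrow intertwines the two resulting operators, and the lemma follows. $\square$

### 2.3. The Lawrence–Krammer representation

Let $D\subset\mathbb C$ be a set of $m\ge2$ points. We view the braid group $B_m$ as the group of compactly supported homeomorphisms of $\mathbb C$ preserving $D$, up to compactly supported isotopy. Define $\varphi^D:C_2(\mathbb C\setminus D)\to(\mathbb C^*)^2$ by
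$$\varphi^D(\{Z_1,Z_2\})=\Big(\prod_{Y\in D}(Z_1-Y)(Z_2-Y),\ (Z_1-Z_2)^2\Big),$$
and let
$$\mathrm{LK}_D=H_2\big(C_2(\mathbb C\setminus D);\mathcal L_{\varphi^D}\big).$$
Braids preserve the homotopy class of $\varphi^D$. If their lifts to the local system are required to be trivial over a configuration near infinity, they act linearly on $\mathrm{LK}_D$.

**Theorem 2.3** (Bigelow [Big01], Krammer [Kra02]). *The action of $B_m$ on $\mathrm{LK}_D$ is faithful.*

In [Big01] this is stated for the second homology of the associated $\mathbb Z^2$-cover. That homology is a free $\mathbb Z[q^{\pm1},t^{\pm1}]$-module [PP02, Big03], and $\mathrm{LK}_D$ is obtained from it by flat extension of scalars along the inclusion $\mathbb Z[q^{\pm1},t^{\pm1}]\subset\mathbb C$.

A braid which acts by a scalar on $\mathrm{LK}_D$ is therefore central. If it is also pure, it is a power of the full twist.

**Lemma 2.4.** *The map $\mathrm{LK}_D\to H_2^{\mathrm{BM}}\big(C_2(\mathbb C\setminus D);\mathcal L_{\varphi^D}\big)$ is an isomorphism.*

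*Proof:* We apply Lemma 2.1 to the space of ordered pairs, compactified by $\mathbb P^1\times\mathbb P^1$. The monodromies around the curves $Z_k=Y$, $Z_1=Z_2$ and $Z_k=\infty$ are respectively $q$, $t^2$ and $q^{-m}t^{-2}$. The triple points are $(Y,Y)$ for $Y\in D$, and $(\infty,\infty)$. The corresponding products are $q^2t^2$ and $q^{-2m}t^{-2}$. None of these numbers is $1$. $\square$

## 3. Definition of the local system and its invariance

### 3.1. An elliptic function

Let $\widehat T$ be a second copy of $\mathbb R^2/\mathbb Z^2$, and consider the triple cover
$$p:\widehat T\to T,\qquad p(s,u)=(s,3u).$$
Its kernel is $\Omega=\{0,\omega,-\omega\}$, where $\omega=(0,1/3)$. We identify $\widehat T$ with $\mathbb C/\mathbb Z[i]$ by $(s,u)\mapsto s+iu$.

Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z[i]$, and put
$$\sigma(z)=\wp(z+\omega)-\wp(\omega).$$
This function has simple zeros at $0$ and $\omega$, a double pole at $-\omega$, and no other zeros or poles. Hence it defines a map $\sigma:\widehat T\setminus\Omega\to\mathbb C^*$.

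**Lemma 3.1.**

1) *If $B\in\mathrm{SL}_2(\mathbb Z)$ fixes $\omega\in\widehat T$, then $\sigma\circ B\simeq\sigma$ as maps $\widehat T\setminus\Omega\to\mathbb C^*$.*

2) *There is a holomorphic function $g$ on the cylinder $\{z\in\mathbb C/\mathbb Z:\ |\mathrm{Im}\,z|<1/3\}$ such that*
$$\sigma(z)=(e^{2\pi iz}-1)\,e^{g(z)}.\tag{1}$$

*Proof:* 1) For $\zeta$ in the upper half-plane, let $\wp_\zeta$ be the Weierstrass function of $\mathbb Z+\zeta\mathbb Z$, and define
$$\sigma_\zeta(s,u)=\wp_\zeta\big(s+(u+\tfrac13)\zeta\big)-\wp_\zeta(\zeta/3).$$
This is a continuous family of maps $\widehat T\setminus\Omega\to\mathbb C^*$, and $\sigma_i=\sigma$.

Viewed as a real linear map $\mathbb R^2\to\mathbb C$, the matrix $B$ has the form $B(s,u)=\mu(s+u\zeta)$, with $\mu\in\mathbb C^*$ and $\mathrm{Im}\,\zeta>0$. Then $\mathbb Z[i]=\mu(\mathbb Z+\zeta\mathbb Z)$, so $\wp(\mu z)=\mu^{-2}\wp_\zeta(z)$. Since $B\omega=\omega$ in $\widehat T$, we get
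$$\sigma(Bv)=\wp\big(B(v+\omega)\big)-\wp(B\omega)=\mu^{-2}\sigma_\zeta(v).$$
A path from $(\mu,\zeta)$ to $(1,i)$ gives the required homotopy.

2) The function $\sigma(z)/(e^{2\pi iz}-1)$ is holomorphic and nowhere zero on the cylinder. It suffices to show that its degree on the circle $\mathrm{Im}\,z=1/6$ is zero.

On this circle $|e^{2\pi iz}|<1$, so the denominator has degree zero. The numerator is
$$s\longmapsto\wp(s+i/2)-\wp(\omega).$$
It is invariant under $s\mapsto-s$, because $\wp$ is even and has period $i$. Its degree is thus equal to its opposite, and is zero. $\square$

### 3.2. The configuration space and the subgroup $\Gamma$

Write $P=\{x_1,\dots,x_n\}$. We may assume that $P$ avoids the horizontal circle
$$c_0=\{u=1/2\}\subset T.$$
The open annulus $\mathcal A=\{|\mathrm{Im}\,z|<1/6\}\subset\widehat T$ is mapped homeomorphically onto $T\setminus c_0$ by $p$. Let $y_j\in\mathcal A$ be the lift of $x_j$.

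**Definition 3.2.** *Let $X$ be the space of unordered pairs $\{z_1,z_2\}\subset\widehat T$ such that $p(z_1)$ and $p(z_2)$ are distinct points of $T\setminus P$. Put*
$$\eta(z)=\frac{\sigma(z-y_1)}{\sigma(y_1-z)},$$
*and define $\varphi=(\varphi_1,\varphi_2):X\to(\mathbb C^*)^2$ by*
$$\begin{aligned}\varphi_1&=\eta(z_1)\,\eta(z_2)\prod_{j=1}^n\sigma(z_1-y_j)\,\sigma(z_2-y_j),\\ \varphi_2&=\eta(z_1)\,\eta(z_2)\,\sigma(z_1-z_2)\,\sigma(z_2-z_1).\end{aligned}\tag{2}$$

These expressions are symmetric in $z_1,z_2$, and every argument of $\sigma$ lies outside $\Omega$. Hence $\varphi$ is well defined. The space $X$ is a cover of degree $9$ of $C_2(T\setminus P)$. It is connected, since the corresponding space of ordered pairs is the complement of finitely many complex curves in $\widehat T\times\widehat T$.

Let $f\in\mathrm{PMCG}(T,P)$ satisfy
$$A_f=\begin{pmatrix}a&b\\c&d\end{pmatrix}\equiv I\pmod 3.$$
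The linear map $A_f$ lifts to $\widehat T$ as the matrix
$$B_f=\begin{pmatrix}a&3b\\c/3&d\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z),\qquad B_f\,\omega=\omega\ \text{ in }\widehat T.\tag{3}$$
By (M3), any representative $h$ of $f$ also lifts. We denote by $\widehat h$ its unique lift fixing $y_1$. This lifting is compatible with composition and with isotopies relative to $P$.

Let $\Gamma$ be the group of all such $f$ for which $\widehat h(y_j)=y_j$ for every $j$. It has finite index in $\mathrm{MCG}(T,P)$, because $p^{-1}(P)$ is finite. The homeomorphism $\widehat h$ induces a homeomorphism of $X$, which we denote by the same symbol.

**Proposition 3.3.** *If $h$ represents an element $f$ of $\Gamma$, then $\varphi\circ\widehat h\simeq\varphi$.*

*Proof:* Choose an isotopy $(h_r)_{0\le r\le1}$ of the unmarked torus with $h_0=A_f$ and $h_1=h$. Lift it to an isotopy $(\widehat h_r)$ with $\widehat h_1=\widehat h$.

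Define $\varphi^{(r)}$ by replacing, in (2) and in the definition of $\eta$, each $z_k$ by $\widehat h_r(z_k)$ and each $y_j$ by $\widehat h_r(y_j)$. Since $h_r$ is injective, points in different fibers of $p$ remain in different fibers. The arguments of $\sigma$ therefore stay outside $\Omega$, and $\varphi^{(r)}$ is a homotopy of maps $X\to(\mathbb C^*)^2$.

Since $\widehat h$ fixes the points $y_j$, we have $\varphi^{(1)}=\varphi\circ\widehat h$. At the other end, $\widehat h_0$ is $B_f$ followed by a translation. Only differences of points occur in (2), so $\varphi^{(0)}$ is obtained from $\varphi$ by replacing $\sigma$ with $\sigma\circ B_f$ everywhere. By (3) and Lemma 3.1, it is homotopic to $\varphi$. $\square$

### 3.3. Restriction to an annulus

Since $p$ is injective on $\mathcal A$, the space
$$U=C_2\big(\mathcal A\setminus\{y_1,\dots,y_n\}\big)$$
is a connected open subset of $X$. Put $Y_j=e^{2\pi iy_j}$ and $D=\{0,Y_1,\dots,Y_n\}$.

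The map $z\mapsto e^{2\pi iz}$ embeds $\mathcal A$ in $\mathbb C^*$ as a round annulus. Stretch its two ends radially, without moving the points $Y_j$. This gives an isotopy of embeddings which ends with a homeomorphism $\kappa:\mathcal A\to\mathbb C^*$. We also write $\kappa$ for the induced homeomorphism $U\to C_2(\mathbb C\setminus D)$.

**Proposition 3.4.** *We have $\varphi|_U\simeq\varphi^D\circ\kappa$. In particular, $\kappa$ identifies $H_2(U;\mathcal L_\varphi)$ with $\mathrm{LK}_D$.*

*Proof:* The difference of two points of $\mathcal A$ lies in the cylinder of Lemma 3.1, so we may use (1). With $Z=e^{2\pi iz}$, it gives
$$\sigma(z-y_j)=\frac{Z-Y_j}{Y_j}\,e^{g(z-y_j)},\qquad \eta(z)=-\frac{Z}{Y_1}\,e^{g(z-y_1)-g(y_1-z)}.$$
Similarly, with $Z_k=e^{2\pi iz_k}$,
$$\sigma(z_1-z_2)\,\sigma(z_2-z_1)=-\frac{(Z_1-Z_2)^2}{Z_1Z_2}\,e^{g(z_1-z_2)+g(z_2-z_1)}.$$
Substituting in (2), we obtain
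$$\varphi_1=e^{G_1}\prod_{Y\in D}(Z_1-Y)(Z_2-Y),\qquad\varphi_2=e^{G_2}\,(Z_1-Z_2)^2,$$
where $G_1,G_2$ are continuous and symmetric in $z_1,z_2$, and hence are functions on $U$. Scaling them to zero and then applying the radial isotopy gives the required homotopy. $\square$

## 4. Representations of the mapping class group

### 4.1. The projective representation of $\Gamma$

Let $V=H_2(X;\mathcal L_\varphi)$. By Proposition 3.3 and subsection 2.2, the maps $\widehat h$ define a projective representation $\Gamma\to\mathrm{PGL}(V)$.

**Proposition 4.1.** *The dimension of $V$ is $9n(n+1)/2$.*

*Proof:* We compactify the space of ordered pairs by $\widehat T\times\widehat T$. The divisor of $\eta$ is $3[y_1+\omega]-3[y_1-\omega]$. The monodromies around the boundary curves can then be read from (2):

| Curve | $\varepsilon=0$ | $\varepsilon=\omega$ | $\varepsilon=-\omega$ |
|---|---|---|---|
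| $z_k=y_1+\varepsilon$ | $q$ | $q^4t^3$ | $q^{-5}t^{-3}$ |
| $z_k=y_j+\varepsilon$, $j\ne1$ | $q$ | $q$ | $q^{-2}$ |
| $z_1-z_2=\varepsilon$ | $t^2$ | $t^{-1}$ | $t^{-1}$ |

The triple points are the pairs whose two entries lie over the same point $x_j$. For $j\neq1$, the product of the three monodromies has a non-zero exponent of $t$. For $j=1$, its exponent of $q$ is a sum of two elements of $\{1,4,-5\}$, which is non-zero. Thus Lemma 2.1 applies.

The space of ordered pairs is a bundle of punctured surfaces over a punctured surface. Its twisted homology and cohomology are therefore finite-dimensional and vanish above degree $2$, and the same holds for $X$. For $k<2$ we get
$$H_k(X;\mathcal L_\varphi)\cong H_k^{\mathrm{BM}}(X;\mathcal L_\varphi)\cong H^{4-k}(X;\mathcal L_\varphi)=0.$$
Hence $\dim V=\chi(X)=9\,\chi\big(C_2(T\setminus P)\big)=9n(n+1)/2$. $\square$

Conjugation removes the scalar ambiguity, so $\mathrm{End}(V)$ is a linear representation of $\Gamma$. Its kernel consists of the elements which act on $V$ by scalars.

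**Definition 4.2.** *We let $\rho_P$ be the representation of $\mathrm{MCG}(T,P)$ on*
$$H_1(T;\mathbb C)\ \oplus\ \mathrm{Ind}_\Gamma^{\mathrm{MCG}(T,P)}\,\mathrm{End}(V).$$

### 4.2. Faithfulness on curve stabilizers

**Theorem 4.3.** *The representation $\rho_P$ is faithful on the stabilizer of every isotopy class of non-separating curves.*

*Proof:* Let $f\in\ker\rho_P$ preserve the isotopy class of a non-separating curve. The kernel is normal, so by (M1) we may assume that this curve is $c_0$. By definition of $\rho_P$, we know that $A_f=I$, that $f\in\Gamma$, and that $f$ acts on $V$ by a scalar.

Since $A_f=I$, the class $f$ preserves the orientation of $c_0$, and hence each of its sides. It is therefore represented by a homeomorphism $h$ which is the identity near $c_0$. Placing a copy of $h$ on each of the three components of $p^{-1}(T\setminus c_0)$ gives a lift of $h$. This lift fixes $y_1$, so it is $\widehat h$. In particular, $\widehat h$ preserves $\mathcal A$ and $U$, and its restriction to $\mathcal A$ has compact support.

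The homeomorphism $\kappa\,\widehat h\,\kappa^{-1}$ of $\mathbb C^*$ is the identity near $0$ and $\infty$, and fixes each $Y_j$. It defines a pure braid $\beta\in B_{n+1}$.

By Proposition 3.4 and Lemma 2.4, the open set $U$ satisfies the assumption of Lemma 2.2. Thus $\widehat h$ acts by a scalar on $H_2(U;\mathcal L_\varphi)$, which means that $\beta$ acts by a scalar on $\mathrm{LK}_D$. By Theorem 2.3, $\beta$ is a power of the full twist.

Now cut $T$ along $c_0$, and regard $h$ as a mapping class of the resulting compact marked annulus. The braid $\beta$ is obtained from it by capping one boundary component with a once-marked disk, and the full twist is the twist about the other boundary component. By (M4), $h$ is a product of powers of the two boundary twists. Regluing gives $f=\tau_{c_0}^k$ for some $k\in\mathbb Z$.

The twist $\tau_{c_0}$ acts on $H_1(T;\mathbb Z)$ with infinite order. Since $A_f=I$, we conclude that $k=0$. $\square$

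## 5. Further restrictions on the kernel

### 5.1. Mapping classes of bounded width

Theorem 4.3 holds for every number of marked points, so it can also be applied to finite covers of $(T,P)$. This allows us to treat mapping classes which move a curve by a bounded amount in the transverse direction.

Let $\pi:\mathbb R^2\to T$ be the universal cover. The following count is a version, for isotopy classes, of the crossing number used in [BHMMW22].

**Definition 5.1.** *For non-separating curves $c,c'$, let $w(c,c')$ be the number of components of $\pi^{-1}(c)$ met by one component of $\pi^{-1}(c')$, minimized over isotopies of $c'$ in $T\setminus P$. The width of $f\in\mathrm{MCG}(T,P)$ is*
$$w(f)=\min_c\,w\big(c,f(c)\big)\in\mathbb N\cup\{\infty\},$$
*where $c$ runs over all non-separating curves.*

A mapping class which preserves a non-separating curve has width $0$. Every $f$ with $A_f=I$ has finite width.

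**Theorem 5.2.** *For every $L\in\mathbb N$, there is a representation of $\mathrm{MCG}(T,P)$ whose kernel contains no non-trivial element of width at most $L$.*

*Proof:* Let $M=L+1$, let $\nu:T\to T$ be multiplication by $M$, and put $Q=\nu^{-1}(P)$. Every homeomorphism of $T$ lifts along $\nu$. Taking the lift which fixes a chosen preimage of $x_1$ gives a morphism
$$\lambda:\mathrm{PMCG}(T,P)\to\mathrm{MCG}(T,Q).$$
We claim that the representation
$$\rho_P\ \oplus\ \mathrm{Ind}_{\mathrm{PMCG}(T,P)}^{\mathrm{MCG}(T,P)}\,(\rho_Q\circ\lambda)$$
has the required property.

Let $f$ be in its kernel, with $w(f)\le L$. Then $f\in\ker\rho_P$ and $\lambda(f)\in\ker\rho_Q$. Choose a non-separating curve $c$ and a representative $h$ of $f$ such that each component of $\pi^{-1}(h(c))$ meets at most $L$ components of $\pi^{-1}(c)$.

The preimage $\nu^{-1}(c)$ has $M$ components. Each is non-separating and covers $c$ with degree $M$. Let $d$ be one of them, and let $d'$ be its image under the chosen lift of $h$.

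The universal cover factors through $\nu$, and $d'$ is the image of a single component of $\pi^{-1}(h(c))$. Hence $d'$ meets at most $L$ components of $\nu^{-1}(c)$. Since $M>L$, some component $e$ of $\nu^{-1}(c)$ is disjoint from $d'$.

The curve $d$ is either equal to $e$ or disjoint from it. Therefore the commutator
$$\lambda(f)\,\tau_d\,\lambda(f)^{-1}\tau_d^{-1}=\tau_{d'}\,\tau_d^{-1}$$
preserves the isotopy class of $e$. It also belongs to $\ker\rho_Q$, so it is trivial by Theorem 4.3. By (M2), the curves $d$ and $d'$ are freely homotopic in $T\setminus Q$.

Projecting this homotopy, we see that the $M$-th powers of $c$ and $h(c)$ are freely homotopic in $T\setminus P$, up to orientation. Roots are unique in the free group $\pi_1(T\setminus P)$, so the same holds for $c$ and $h(c)$. Thus $f$ preserves the isotopy class of $c$. Since $f\in\ker\rho_P$, Theorem 4.3 gives $f=1$. $\square$

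### 5.2. Nielsen–Thurston type of the elements of the kernel

Recall that every mapping class has a power which fixes each curve of a reducing system, and which acts on each complementary piece either as the identity or as a pseudo-Anosov class [FM12, Chapter 13].

**Corollary 5.3.** *The group $\ker\rho_P$ is torsion-free, and each of its non-trivial elements has a pseudo-Anosov piece of genus one.*

*Proof:* An element of finite order in $\ker\rho_P$ is pure, so it is represented by an automorphism of an elliptic curve with origin $x_1$ [FM12, Theorem 7.1]. This automorphism acts trivially on homology, and is therefore the identity.

Now let $f\in\ker\rho_P$ be non-trivial. By the first claim and Theorem 4.3, no non-zero power of $f$ preserves a non-separating curve. All the reducing curves of $f$ are thus separating, and exactly one complementary piece has genus one. This piece contains a non-separating curve, so no non-zero power of $f$ is the identity on it. $\square$

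**Proposition 5.4.** *Let $n\geq2$, and assume that the pure mapping class group of the torus with $n-1$ marked points is linear. Then $\mathrm{MCG}(T,P)$ has a representation whose non-trivial kernel elements are all pseudo-Anosov.*

*Proof:* For each $j$, compose the forgetful morphism
$$\mathrm{PMCG}(T,P)\to\mathrm{PMCG}(T,P\setminus\{x_j\})$$
with a faithful representation, and induce to $\mathrm{MCG}(T,P)$. Let $K$ be the kernel of the direct sum of $\rho_P$ and these $n$ representations. An element of $K$ becomes trivial when any one marked point is forgotten.

Let $f\in K$ be non-trivial and not pseudo-Anosov. By Corollary 5.3, some power $f^k\ne1$ preserves a separating curve $c$. This curve bounds a disk $\Delta$ containing at least two marked points. Write $f^k=f_1f_2$, with $f_1$ supported in $\Delta$ and $f_2$ supported outside it.

Forget all the marked points in $\Delta$ except one. Both $f^k$ and $f_1$ become trivial, hence so does $f_2$. By (M4), $f_2$ is a power of $\tau_c$. Thus $f^k$ is supported in a disk, and it preserves a non-separating curve disjoint from this disk. This contradicts Theorem 4.3. $\square$

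The pure mapping class group of the torus with three marked points is linear [Sor20]. We therefore obtain the following.

**Corollary 5.5.** *The mapping class group of the torus with four marked points has a representation whose non-trivial kernel elements are all pseudo-Anosov.*

### 5.3. Discussion for surfaces with boundary

Let $\Sigma$ be a compact connected oriented surface of genus one, with non-empty boundary and finitely many marked points. Its mapping classes fix the boundary pointwise.

Cap each boundary component by a disk with two marked points. This gives a marked torus $(T,P)$, and by (M4) the morphism $\mathrm{MCG}(\Sigma)\to\mathrm{MCG}(T,P)$ is injective. A non-separating curve of $\Sigma$ remains non-separating in $T$. Restricting $\rho_P$ thus gives the last result.

**Corollary 5.6.** *The group $\mathrm{MCG}(\Sigma)$ has a representation which is faithful on the stabilizer of every non-separating curve.*
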